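# Relaxation time of a block of spins in the long-range Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an infinite lattice of spins with Ising couplings $J/r^\alpha$, prepared in their upper states, and ask how long a block of $n$ spins takes to lose its quantum coherence. For a chain we prove that the time needed to reach any fixed fraction of the maximal entropy is $\exp[\Theta(\sqrt n)]/J$, for every $\alpha>0$. In dimension $d\le3$ the time is $\exp[\Theta(n^{1/(d+1)})]/J$. The only exception is the three-dimensional Coulomb interaction, for which it is $\exp[\Theta(n^{1/3})]/J$. The same scale governs the complete loss of coherence, up to a factor $\ln\ln n$ in the exponent. We also determine the exact stretching exponent of the late-time decay of any fixed block. The slow relaxation comes from pairs of spin configurations whose multipole moments nearly agree to high order.

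## I. Introduction

Ising models with tunable power-law couplings can be realized with trapped ions, both in chains [1] and in planar crystals [2]. They are a natural setting in which to ask how long a part of an isolated system takes to equilibrate, a question for which few sharp answers exist [3].

Ng and Zhang [4] studied this question through the coherence factor of Ref. [5]. For a chain of 20 ions they found numerically that the coherence relaxes under the full interaction but not under a truncated one. They also observed similar relaxation rates for blocks of 4 to 10 spins.

The exact solution of the model goes back to Emch and Radin [6]. It has been used to analyze one- and two-spin observables and the dependence of their time scales on the total number of spins [7]. The asymptotics of closely related products of cosines are also known [8]. For blocks, Dür *et al.* [9] obtained the reduced density matrix and showed that, at fixed time, the entropy saturates with block size if $\alpha>1$. By treating the late-time phases as random, they argued that every finite block of an infinite chain eventually becomes maximally mixed. To our knowledge, the time this takes has not been determined. A polynomial answer might be expected, because two spins at distance $r$ dephase in a time $r^\alpha/J$, and entanglement grows algebraically in disordered power-law chains [10].

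In this paper we prove that the relaxation time is instead a stretched exponential of the block size. The lower and upper bounds match up to a constant in the exponent, and they cover every $\alpha>0$ in one, two and three dimensions.

The proofs adapt three existing ideas. The lower bound uses the multipole compression of smooth kernels [11], which has also been applied to tensor networks and entanglement bounds [12]. The upper bound uses peaked polynomials, as developed by Borwein, Erdélyi and Kós [13] and in work on the reconstruction of arrays [14]. It also uses a counting argument in the spirit of Erdős and Kahane [15], which excludes revivals caused by phases close to multiples of $\pi$.

Section II introduces the model. Section III states and proves the results. We discuss them in Sec. IV and conclude in Sec. V.

## II. System

We place a spin on each site of $\mathbb Z^d$, $d\in\{1,2,3\}$, with Hamiltonian ($\hbar=1$)

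$$
H=J\sum_{\{i,j\}}|i-j|^{-\alpha}\sigma^x_i\sigma^x_j,\qquad J,\alpha>0 .
$$

Every spin starts in the state $|1_z\rangle$. The "inside" system is the block $A=\{1,\dots,\ell\}^d$, which has $n=\ell^d$ spins. The setting of Ref. [4] is $d=1$.

Let $\tau=Jt$, and label the $\sigma^x$ basis of the block by $x\in\{\pm1\}^A$. For $w\in\mathbb R^A$ and $z\in\mathbb R^d\setminus A$ define

$$
h_w(z)=\tau\sum_{j\in A}w_j\,|z-j|^{-\alpha}.
$$

The couplings within $A$ produce a diagonal unitary, which affects neither coherence nor entropy, so we remove it. Each outside spin equals $\pm1$ with equal weight, and tracing these spins out gives [6,9]

$$
\rho_{xx'}=2^{-n}\prod_{k\notin A}\cos h_{x-x'}(k). \tag{1}
$$

The infinite product is the limit over finite lattices. It exists because $h_w\to0$ at infinity, so that all but finitely many factors lie in $(0,1]$.

The coherence factor and the entropy are

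$$
C(t)=\sum_{x\ne x'}|\rho_{xx'}|,\qquad S(t)=-\mathrm{Tr}\,\rho\ln\rho .
$$

Initially $C=2^n-1$ and $S=0$. Since $|\rho_{xx'}|\le2^{-n}$, we have $\mathrm{Tr}\rho^2\le2^{-n}(1+C)$. Together with $S\ge-\ln\mathrm{Tr}\rho^2$, this gives

$$
0\le n\ln2-S\le\ln(1+C). \tag{2}
$$

Also $\|\rho-2^{-n}I\|_1\le C$, so a small $C$ means that the block is almost maximally mixed.

## III. Quantum coherence dynamics

### A. Relaxation time of a block of spins

We call $(d,\alpha)=(3,1)$ the Coulomb case, and set

$$
\gamma=\begin{cases}3&\text{in the Coulomb case},\\ d+1&\text{otherwise},\end{cases}
\qquad \mu=n^{1/\gamma}.
$$

The letters $K$ and $c$ denote positive constants that depend only on $d$ and $\alpha$ and may change from line to line.

**Theorem 1.** *There are constants $K,c,\kappa_0$ such that the following hold for every block size.*

*(a) For all $t\ge0$,*

$$
S(t)\le K\,n^{d/(d+1)}\,[\ln(2n+Jt)]^{\gamma/(d+1)}. \tag{3}
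$$

*(b) For all $Jt\ge e^{\kappa_0\mu}$,*

$$
\ln[1+C(t)]\le n\exp\!\big[-(Jt)^{c/\mu}\big]. \tag{4}
$$

**Corollary.** *Fix $\theta,\varepsilon\in(0,1)$. There are constants $c_\theta,K_\theta,K_\varepsilon>0$ such that, for large $n$:*

1. *If $Jt\le e^{c_\theta\mu}$, then $S<\theta n\ln2$ and $1+C>2^{(1-\theta)n}$.*
2. *If $Jt\ge e^{K_\theta\mu}$, then $S>\theta n\ln2$ and $1+C<2^{(1-\theta)n}$.*
3. *If $Jt\ge e^{K_\varepsilon\mu\ln\ln n}$, then $C\le\varepsilon$.*

The corollary follows by inserting these times into Eqs. (3) and (4) and using Eq. (2). The relaxation time $t_\theta$, at which the entropy reaches the fraction $\theta$ of its maximum, therefore obeys

$$
\ln(Jt_\theta)=\Theta(n^{1/\gamma}).
$$

Sections III B–III D prove Theorem 1 outside the Coulomb case, and Sec. III E treats that case. We use three standard facts [16]. For a polynomial $p$, let $\|p\|$ be the sum of the moduli of its coefficients.

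**(F1)** If $U$ is a fixed cube and $p$ has degree at most $m\ge1$, then $\|p\|\le K^m\max_U|p|$. This follows from Bernstein's growth estimate in each variable and Cauchy's formula. For homogeneous $p$, it implies that $\|p\|$, the $L^2$ norm on the unit sphere, and the maximum on a fixed spherical cap agree up to factors $K^m$. Indeed, the cone over a cap contains a cube, and $\|p\|$ controls the gradient of $p$.

**(F2)** For a polynomial of degree $m$ in one variable, the Markov and Bernstein inequalities give

$$
|p'(0)|\le2m^2\max_{[0,1]}|p|,\qquad |p^{(k)}(0)|\le Km^k\max_{[-1,1]}|p|\quad(k=1,2).
$$

**(F3)** For real $y\neq0$, the function $|y+\zeta|^{-\alpha}$ extends holomorphically to complex $\zeta$ with $|\zeta|\le|y|/3$, where its modulus is at most $K|y|^{-\alpha}$. The reason is that $|2y\cdot\zeta+\zeta\cdot\zeta|\le\frac79|y|^2$ there.

### B. Persistence of coherence

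Here we prove part (a). Put $L=\ln(2n+\tau)$ and $r=\lceil(\ell L^\gamma)^{1/(d+1)}\rceil$. Pack $A$ with disjoint cubes $Q$ of side $r$, each at distance at least $6\sqrt d\,r$ from the outside sites. There are at most $(\ell/r)^d$ cubes, and at most $K\ell^{d-1}r$ spins are left over.

We will show that each marginal of the state (1) satisfies

$$
S(\rho_Q)\le KL^\gamma. \tag{5}
$$

Subadditivity then gives $S\le K\ell^{d-1}r+K(\ell/r)^dL^\gamma$, which is Eq. (3).

The marginal $\rho_Q$ has the form (1), with $x,x'\in\{\pm1\}^Q$ and prefactor $2^{-|Q|}$. Write the sites of $Q$ as $j=j_Q+ru_j$, where $j_Q$ is a corner site and $u_j\in[0,1]^d$. For a multi-index $\beta$ define the moment

$$
M_\beta(x)=\sum_{j\in Q}x_ju_j^\beta,\qquad |M_\beta|\le n .
$$

For an outside site $k$, expand $|k-j_Q-ru|^{-\alpha}=\sum_\beta a_\beta(k)u^\beta$. By (F3) and Cauchy's estimate,

$$
|a_\beta(k)|\le Kb_k^{-|\beta|},\qquad b_k=\frac{|k-j_Q|}{3\sqrt d\,r}\ge2 .
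$$

Take $m=\lceil K'L\rceil$ and $\delta=e^{-K'L}$, with $K'$ a large constant. Put two configurations in the same class if $\lfloor M_\beta/\delta\rfloor$ agrees for all $|\beta|\le m$. The number of classes is

$$
\mathcal N\le(2n/\delta+2)^{(m+1)^d}\le e^{KL^{d+1}}.
$$

Moments with $|\beta|\le d$ lie in $r^{-d}\mathbb Z$, and $\delta<r^{-d}$, so these moments agree exactly within a class. For $x,x'$ in one class it follows that

$$
|h_{x-x'}(k)|\le K\tau\,b_k^{-d-1}\big(\delta+n2^{-m/2}\big). \tag{6}
$$

Since $\sum_kb_k^{-2d-2}\le Kr^d\le Kn$, a large $K'$ ensures $\sum_kh_{x-x'}(k)^2\le1/n$.

For any finite outside region, $\rho_Q$ is $2^{-|Q|}$ times the Gram matrix of the unit vectors

$$
|\chi_x\rangle=\bigotimes_k\tfrac1{\sqrt2}\big(e^{-\mathrm ih_x(k)}|1_x\rangle+e^{\mathrm ih_x(k)}|0_x\rangle\big),
$$

where $|1_x\rangle$ and $|0_x\rangle$ are the eigenstates of $\sigma^x$. It therefore has the same nonzero spectrum as their uniform mixture. Within a class,

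$$
|\langle\chi_{x'}|\chi_x\rangle|^2=\prod_k\cos^2h_{x-x'}(k)\ge1-1/n .
$$

One representative from each class thus spans a subspace that carries weight at least $1-1/n$. The largest $\mathcal N$ eigenvalues of $\rho_Q$ carry at least that weight, and $\rho_Q$ has at most $2^n$ eigenvalues. Hence $S(\rho_Q)\le\ln\mathcal N+2\ln2$. This bound is uniform in the outside region, which proves Eq. (5). ∎

### C. The field of a block at a distance

For part (b) we first show that any two configurations produce different fields far from the block, with a quantitative bound. From now on $w$ denotes a nonzero element of $\{0,\pm2\}^A$.

Let $\nu$ be the unit vector along $(1,\omega,\dots,\omega^{d-1})$, where $\omega=2^{1/d}$. Write $z=(z_\parallel,z_\perp)$ with $z_\parallel=\nu\cdot z$, and let $\Omega_a=\{z:z_\parallel\ge a\}$. For nonzero $v\in\mathbb Z^d$, the number $\sum_iv_i\omega^{i-1}$ is a nonzero algebraic integer. Its norm has modulus at least one, and its conjugates have modulus at most $K|v|$. Hence

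$$
|v_\parallel|\ge c|v|^{1-d}. \tag{7}
$$

**Lemma 1.** *Let $0<s\le r$, $V=sr^{d-1}$ and $\tilde v=(v_\parallel/s,v_\perp/r)$. The points $\tilde v$, $v\in\mathbb Z^d$, are separated by at least $cV^{-1/d}$. If $V\ge K$, every box with side $s$ along $\nu$ and sides $r$ across it contains at least $cV$ lattice sites.*

*Proof.* With $T=(r/s)^{1/d}\ge1$ we have $V^{1/d}\tilde v=(T^{d-1}v_\parallel,v_\perp/T)$. This vector has length at least $1$ if $|v|\ge T$. By Eq. (7), it has length at least $c$ if $0<|v|<T$. These vectors form a lattice of unit covolume, so Minkowski's second theorem bounds its covering radius by $K$. In the same coordinates the box is a cube of volume $V$. ∎

The multipole moments of order $q$ are collected in the homogeneous polynomial

$$
W_q(\xi)=\sum_{j\in A}w_j\,(j\cdot\xi/\ell)^q .
$$

**Lemma 2.** *There is a $q\le K\mu$ with $\|W_q\|\ge e^{-K\mu}$.*

*Proof.* The formula

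$$
f(\sin^2\phi)=\frac{\sin^2p\phi}{p^2\sin^2\phi}
$$

defines a polynomial $f$ of degree $p-1$. It satisfies $f(0)=1$ and $0\le f(y)\le\min\{1,1/(p^2y)\}$ on $[0,1]$.

Let $j_0$ maximize $j_\parallel$ on the support of $w$. Put $v=j-j_0$, $D=\sqrt d\,\ell$ and

$$
P(j)=\big[f(-v_\parallel/D)\,f(|v|^2/D^2)\big]^{d+1}.
$$

On the support of $w$ both arguments of $f$ lie in $[0,1]$. With $s=D/p^2$ and $r=D/p$, the bracket is at most

$$
\min\{s/|v_\parallel|,\ r/|v|\}\le\sqrt2/|\tilde v| .
$$

By the separation in Lemma 1, the sum of $P(j)$ over the support points $j\ne j_0$ is at most $KV^{(d+1)/d}$, where $V=D^d/p^{d+1}$. This is at most $1/2$ for $p=\lceil K'\mu\rceil$ with $K'$ large. Since $P(j_0)=1$, we obtain $|\sum_jw_jP(j)|\ge1$.

As a polynomial in $j/\ell$, $P$ has degree at most $3(d+1)p$, and $\|P\|\le K^p$ by (F1). Some monomial of degree $q=|\beta|\le3(d+1)p$ therefore satisfies $|\sum_jw_j(j/\ell)^\beta|\ge K^{-p}$. The coefficient of $\xi^\beta$ in $W_q$ is this sum times $q!/\beta!\ge1$. ∎

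**Lemma 3.** *There is a constant $K_1\ge4\sqrt d$ such that, for all $a\ge K_1\ell$,*

$$
\sup_{\Omega_a}|h_w|\ge\tau\,(\ell/a)^{K_1\mu}.
$$

*Proof.* Taylor expansion gives, for large $|z|$,

$$
h_w(z)=\tau|z|^{-\alpha}\sum_{q\ge0}\Big(\frac{\ell}{|z|}\Big)^qG_q\Big(\frac z{|z|}\Big), \tag{8}
$$

where $G_q$ is the restriction of $W_q(-\partial)|z|^{-\alpha}/q!$ to the unit sphere.

Decompose $W_q=\sum_i|\xi|^{2i}Y_{q-2i}$, with $Y_k$ harmonic and homogeneous of degree $k$. We use $\Delta|z|^{-b}=b(b+2-d)|z|^{-b-2}$ and Hobson's identity [17],

$$
Y_k(-\partial)|z|^{-b}=b(b+2)\cdots(b+2k-2)\,Y_k(z)\,|z|^{-b-2k}.
$$

They give $G_q=\sum_i\lambda_{qi}Y_{q-2i}$ on the sphere, where

$$
\lambda_{qi}=\frac1{q!}\prod_{k=0}^{i-1}(\alpha+2k)(\alpha+2k+2-d)\prod_{k=0}^{q-2i-1}(\alpha+2i+2k). \tag{9}
$$

Outside the Coulomb case no factor vanishes, and each has modulus at least $c(k+1)$. Thus

$$
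|\lambda_{qi}|\ge c^q\,\frac{i!^2(q-2i)!}{q!}\ge(c/3)^q .
$$

The $Y_k$ are orthogonal on the sphere, so $\|G_q\|_{L^2}\ge(c/3)^q\|W_q\|_{L^2}$. Moreover, $G_q$ is the restriction of a homogeneous polynomial of degree $q$. Lemma 2 and (F1) now provide an integer $m\le K\mu$, an order $q\le m$, and a unit vector $\hat e$ such that

$$
\hat e_\parallel\ge\tfrac12,\qquad |G_q(\hat e)|\ge e^{-m},\qquad 2n\le e^m. \tag{10}
$$

Consider

$$
\varphi(y)=\sum_{k\ge0}G_k(\hat e)y^k=\sum_jw_j|\hat e-yj/\ell|^{-\alpha}.
$$

By (F3) it is holomorphic and bounded by $Kn$ for $|y|\le1/(3\sqrt d)$. Put $y_0=\ell/(2a)$, and let $\Phi$ be the maximum of $|\varphi|$ on $[y_0/2,y_0]$. On this interval the Taylor polynomial of degree $2m$ differs from $\varphi$ by at most $(Ky_0)^{2m}$. Applying (F1) in the variable $y/y_0$ gives

$$
e^{-m}y_0^m\le|G_q(\hat e)|\,y_0^q\le K^m\big[\Phi+(Ky_0)^{2m}\big].
$$

If $y_0$ is below a small constant, this forces $\Phi\ge y_0^{2m}$.

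For $y\in[y_0/2,y_0]$, the point $\ell\hat e/y$ lies in $\Omega_a$, and the field there is $\tau(y/\ell)^\alpha\varphi(y)$. The supremum is therefore at least $\tau(y_0/2\ell)^\alpha y_0^{2m}$. Since $\ell^\alpha\le e^{K\mu}$, the lemma follows. ∎

### D. Loss of coherence

A large field does not by itself make the product (1) small, because its values on the lattice may lie near multiples of $\pi$. We now bound the total contribution of such coincidences. In this subsection $L=\ln\tau=\kappa\mu$, with $\kappa$ larger than a suitable constant $\kappa_0\ge1$.

**Lemma 4.** *Suppose that $a\ge K_1\ell$ and $|h_w|\le1/2$ on $\Omega_a$. Then, for $z\in\Omega_a$,*

$$
|\partial_\parallel h_w(z)|\le KL^2/|z|,\qquad|\nabla_\perp h_w(z)|\le KL/|z| .
$$

*Proof.* Let $\hat e$ be a unit vector. By (F3), the function $s\mapsto h_w(z+s|z|\hat e/8)$ is holomorphic for $|s|\le2$ and bounded there by $Kn\tau\le e^{KL}$. Its Taylor polynomial of degree $\lceil K'L\rceil$ approximates it within $1/2$ on $[-1,1]$. That polynomial is bounded by $1$ on $[0,1]$ if $\hat e=\nu$, and on $[-1,1]$ if $\hat e\perp\nu$. Now apply (F2). ∎

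*Proof of part (b).* Choose $a=\ell e^{\kappa/K_1}$. By Lemma 3,

$$
\sup_{\Omega_a}|h_w|\ge1\quad\text{for every nonzero }w\in\{0,\pm2\}^A. \tag{11}
$$

*Boxes.* Let $\eta$ be a small constant, fixed below. For $i\ge0$ put $R_i=2^ia$. Tile space by a grid of half-open boxes with side $\eta R_i/L^2$ along $\nu$ and sides $\eta R_i/L$ across it. Retain the boxes contained in

$$
\Omega_a\cap\{R_i/2\le|z|<4R_i\}.
$$

At most $KL^\gamma=K\kappa^\gamma n$ boxes are retained for each $i$, and each site lies in at most three retained boxes. The volume of a box is

$$
V_i=\eta^dR_i^d/L^\gamma=\eta^d\,2^{id}\,e^{d\kappa/K_1}\kappa^{-\gamma}. \tag{12}
$$

For large $\kappa$, Lemma 1 shows that each box contains at least $cV_i$ sites. Mark one site in each retained box.

*Labels.* Fix $x$. For each $x'$, label every retained box according to the field $h=h_{x-x'}$:

- If more than half of the sites $k$ in the box satisfy $\operatorname{dist}(h(k),\pi\mathbb Z)\le1/8$, the label is $*$.
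- Otherwise, divide $\mathbb R/\pi\mathbb Z$ into 13 equal arcs. The label is the arc that contains the value of $h$ at the marked site.

Only finitely many labels differ from $*$, since $h\to0$ at infinity.

*The labels determine $x'$.* Suppose that $x'\ne x''$ have the same labels, and put $w=x''-x'$. Then every retained box contains a site $k$ with

$$
\operatorname{dist}(h_w(k),\pi\mathbb Z)\le1/4. \tag{13}
$$

For the label $*$, this holds because two majorities intersect. For the other labels, it holds at the marked site because $\pi/13<1/4$.

The set $\{z\in\Omega_a:|h_w(z)|\ge1/2\}$ is compact, and it is nonempty by Eq. (11). Choose a point $z$ in it with the largest $z_\parallel$. By continuity, $|h_w|\le1/2$ on $\Omega_{z_\parallel}$ and $|h_w(z)|=1/2$.

Take $i$ with $R_i\le|z|<2R_i$. Let $B$ be the next box in the direction $\nu$ after the box of the $i$th grid that contains $z$. Then $B\subset\Omega_{z_\parallel}$, and $B$ is retained if $\eta$ is small. By Lemma 4, applied on $\Omega_{z_\parallel}$, the field changes by at most $K\eta$ between $z$ and any point of $B$. We fix $\eta$ so that $K\eta\le1/8$. Then $3/8\le|h_w|\le1/2$ throughout $B$, which contradicts Eq. (13).

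*Summation.* In a box whose label is not $*$, at least half of the sites have $|\cos h(k)|\le\cos(1/8)$. Each site lies in at most three boxes, so

$$
\prod_{k\notin A}|\cos h_{x-x'}(k)|\le\prod_{B\text{ not labeled }*}e^{-cV_B},
$$

where $V_B$ is the volume of $B$. Each pattern of labels occurs for at most one $x'$. Summing over all patterns gives

$$
\sum_{x'}\prod_{k\notin A}|\cos h_{x-x'}(k)|\le\prod_B\big(1+13e^{-cV_B}\big).
$$

The average of the left side over $x$ is $1+C$. Hence

$$
\ln(1+C)\le K\kappa^\gamma n\sum_{i\ge0}e^{-cV_i}\le n\exp(-e^{c'\kappa})
$$

for some $c'>0$ and all large $\kappa$, by Eq. (12). Since $e^\kappa=\tau^{1/\mu}$, this is Eq. (4). ∎

### E. Coulomb interaction

Now let $d=3$ and $\alpha=1$, so that $\gamma=3$ and $\mu=\ell$. The field is harmonic, and this changes three steps.

*The bound (5).* Each homogeneous part of $\sum_\beta a_\beta(k)u^\beta$ is harmonic. We still round the moments with $|\beta|\le3$. For the remaining vector $(M_\beta)_{3<|\beta|\le m}$, we round only its orthogonal projection onto the coefficient space of harmonic polynomials, in an orthonormal basis. That space has dimension at most $(m+1)^2$, so $\mathcal N\le e^{KL^3}$. Equation (6) holds with $\delta$ replaced by $(m+1)\delta$, and the rest of Sec. III B is unchanged.

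*The bound (10).* Let $\psi\ge0$ be a smooth function on $\mathbb R^2$, supported in $1\le|\xi|\le2$ and with integral one. Define

$$
U(v)=\int\psi(\xi)\,e^{|\xi|v_\parallel+\mathrm i\xi\cdot v_\perp}\,d^2\xi .
$$

Then $U(0)=1$. For $v_\parallel\le0$, integration by parts gives

$$
|U(v)|\le Ke^{v_\parallel/2}(1+|v_\perp|)^{-4}\le K|v|^{-4}.
$$

With $j_0$ as in Lemma 2 and a large constant $\Lambda$, we get $|\sum_jw_jU(\Lambda(j-j_0))|\ge1$. Consequently some vector $\zeta=\Lambda(|\xi|,\mathrm i\xi)$, with $\zeta\cdot\zeta=0$ and $|\zeta|\le K$, satisfies

$$
\Big|\sum_{q\ge0}\frac{\ell^q}{q!}W_q(\zeta)\Big|=\Big|\sum_jw_je^{\zeta\cdot j}\Big|\ge e^{-K\ell}.
$$

Because $|W_q(\zeta)|\le2nK^q$, the terms with $q>K'\ell$ contribute less than half of this lower bound when $K'$ is large. Since $\sum_q\ell^q/q!=e^\ell$, some $q\le K'\ell$ has $|W_q(\zeta)|\ge e^{-K\ell}$.

The relation $\zeta\cdot\zeta=0$ implies $W_q(\zeta)=Y_q(\zeta)$, so $\|Y_q\|\ge e^{-K\ell}$. By Eq. (9), $G_q=\lambda_{q0}Y_q$ with $\lambda_{q0}\ge1$. Now (F1) gives Eq. (10), and Lemma 3 follows as before.

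*Lemma 4.* Its proof, with $k=2$ in (F2), bounds the second derivatives across $\nu$ by $KL^2/|z|^2$ on $\Omega_a$. Laplace's equation gives the same bound for $\partial_\parallel^2h_w$. Taylor's formula along $\nu$, with step $|z|/L$, then yields $|\partial_\parallel h_w|\le KL/|z|$. We may therefore use boxes with all sides equal to $\eta R_i/L$. Equation (12) holds with $\gamma=3$, and the rest of Sec. III D is unchanged.

This completes the proof of Theorem 1. ∎

### F. Late-time decay

For a fixed block, let $q(w)$ be the first order for which $G_q\not\equiv0$ in Eq. (8). It is finite by Lemma 3. Outside the Coulomb case, Eq. (9) shows that it is the lowest order of a nonzero moment of $w$. Let $m_A$ be the maximum of $q(w)$ over nonzero $w\in\{0,\pm2\}^A$.

**Theorem 2.** *Suppose that $\alpha+m_A>d/2$, and put $\sigma=d/(\alpha+m_A)$. There are constants $c_A,K_A>0$, depending also on the block, with the following properties. For all large $\tau$,*

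$$
C(t)\le e^{-c_A\tau^\sigma}.
$$

*For every large $T$, and for $\tau$ in a subset of $[T,2T]$ of measure at least $T/2$,*

$$
C(t)\ge e^{-K_A\tau^\sigma}.
$$

*Proof.* Constants in this proof may depend on the block. Let $q=q(w)$. By Eq. (8), $|h_w(k)|\le K\tau|k|^{-\alpha-q}$ at all outside sites. A matching lower bound holds for large $|k|$ in an open cone. Thus at least $c\tau^{d/(\alpha+q)}$ sites have $c\le|h_w(k)|\le1$. Inserting this in Eq. (1) for each $w$ proves the upper bound.

For the lower bound take $w$ with $q(w)=m_A$. The function $\ln|\cos u|$ is periodic, locally integrable, and $O(u^2)$ near zero. Therefore

$$
\frac1T\int_T^{2T}-\ln|\cos\tau y|\,d\tau\le K\min\{1,T^2y^2\}.
$$

Summing over sites bounds the time average of $-\ln\prod_k|\cos h_w(k)|$ by

$$
K\sum_{k\notin A}\min\{1,T^2|k|^{-2(\alpha+m_A)}\}\le KT^\sigma .
$$

Markov's inequality for this average completes the proof. ∎

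In a chain, $m_A$ is the largest multiplicity of the root $1$ among nonzero polynomials of degree less than $n$ with coefficients $0,\pm1$. A single spin has $m_A=0$, which recovers the familiar exponent $1/\alpha$ (cf. Ref. [8]). The polynomial $(1-z)(1-z^2)$ shows that $m_A\ge2$ for $n\ge4$, and $(1-z)(1-z^2)(1-z^3)$ shows that $m_A\ge3$ for $n\ge7$. For large $n$ it is known that $c\sqrt{n/\ln n}\le m_A\le K\sqrt n$ [13].

## IV. Discussion

Our results are compatible with the similar initial decay rates found in Ref. [4]. The normalized coherence $C(t)/C(0)$ used there first falls through the decay of typical matrix elements. The later approach to the steady state is controlled by pairs of configurations that the outside spins can barely distinguish. By Theorem 2, the late-time exponent of an infinite chain already depends on the block size for blocks as small as those studied numerically.

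The scale $n^{1/(d+1)}$ has a simple meaning. By time $t$ the outside spins resolve about $(\ln Jt)^d$ moments of the interior of the block, each to about $\ln Jt$ digits. Relaxation requires about $n$ digits in total. A Coulomb field reveals only harmonic moments, so one power of $\ln Jt$ is lost.

The results also apply to finite lattices. Part (a) of Theorem 1 holds for any outside region. Part (b) holds at time $t$ if the lattice contains every site within distance $(16nJt)^{1/\alpha}$ of the block, since its proof uses only factors with $|h|>1/8$.

Two questions remain open. We have not determined the constant in $\ln(Jt_\theta)=\Theta(n^{1/\gamma})$. For the strict criterion $C\le\varepsilon$, our lower and upper bounds on $\ln(Jt)$ differ by a factor $\ln\ln n$, and we do not know whether this factor can be removed.

## V. Conclusion

We have determined how the relaxation time of a block in the long-range Ising model depends on its size. In a chain it is $\exp[\Theta(\sqrt n)]/J$ for every power-law interaction. In two and three dimensions it is $\exp[\Theta(n^{1/(d+1)})]/J$, with the slower law $\exp[\Theta(n^{1/3})]/J$ for the three-dimensional Coulomb interaction. At late times the coherence of a fixed block decays as a stretched exponential, whose exponent is set by the highest multipole order that two configurations can share.
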